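\documentclass[11pt,reqno]{amsart}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,upgreek,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}\newcommand{\z}{\mathfrak z}
\newcommand{\CC}{\mathbb C}\newcommand{\QQ}{\mathbb Q}\newcommand{\ZZ}{\mathbb Z}
\newcommand{\VV}{\mathbb V}
\newcommand{\Oc}{\mathcal O}\newcommand{\Dc}{\mathcal D}
\newcommand{\Mh}{\mathsf M}\newcommand{\Mt}{\widetilde{\mathsf M}}
\newcommand{\Mw}{\overline{\mathsf M}}\newcommand{\Mr}{\mathsf M^{\mathrm{reg}}}
\newcommand{\Wk}{\mathsf W}\newcommand{\Ww}{\overline{\mathsf W}}
\newcommand{\Gs}{\mathsf G}\newcommand{\Fs}{\mathsf F}
\newcommand{\bet}{\upbeta}\newcommand{\gam}{\upgamma}
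\newcommand{\pr}{\mathsf p}\newcommand{\qq}{\mathsf q}
\newcommand{\sfa}{\mathsf a}\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}\newcommand{\sfd}{\mathsf d}\newcommand{\sfm}{\mathsf m}
\newcommand{\vac}{|0\rangle}\newcommand{\ox}{\otimes}\newcommand{\del}{\partial}
\newcommand{\rsum}{\mathop{\sum\nolimits^{\mathrm{reg}}}}
\newcommand{\Dw}{\overline{\operatorname{Der}}\,\Oc}
\DeclareMathOperator{\Ad}{Ad}\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Free fields for Kac-Moody algebras of infinite type]{The Feigin-Frenkel homomorphism\\ for Kac-Moody algebras of infinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a symmetrizable Kac-Moody algebra of affine or indefinite type. We show that the regularized Wakimoto currents generate a vertex algebra inside the completed Fock module of the $\bet\gam$-system on the big cell. At every level, the vacuum Verma module over the loop algebra of $\g$ embeds in the tensor product of this vertex algebra with a system of free bosons. At transcendental level its image is the joint kernel of the screening operators. In affine type the regularization is by the $\zeta$-function.
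\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and overview}

This paper constructs a free field realization of the vacuum Verma module $\VV_0^{\g,k}$, at every level $k$, when $\g$ is an infinite-dimensional symmetrizable Kac-Moody algebra. We begin with what is known.

\subsection{}
A finite-dimensional simple Lie algebra $\g=\n_-\oplus\h\oplus\n$ acts on the big cell of its flag manifold by vector fields $\rho(x)=\sum_aP^a_x(X)D_a$. Wakimoto \cite{Wak} and Feigin and Frenkel \cite{FF90} replace $X^a,D_a$ by the fields of a $\bet\gam$-system $\Mh(\n)$ and add correction terms. This gives an embedding of vertex algebras
\begin{equation}\label{FF}
\VV_0^{\g,k}\hookrightarrow\Mh(\n)\ox\pi_0^{k+h^\vee},
\end{equation}
where the second factor is the Heisenberg vertex algebra of $\h$. For generic $k$ the image is the joint kernel of the screening operators \cite{FF99,Fre}.

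\subsection{}
When $\g$ has infinite dimension the sums over $a$ are infinite, and double contractions diverge. For example, the first product of $\rho(h)$ with itself would be $-\sum_{\alpha>0}\alpha(h)^2\dim\g_\alpha$.

For $\g$ of untwisted affine type, Young \cite{You} constructed an analog of \eqref{FF} at level $0$. Its target is made from a $\bet\gam$-system on all of $\g$ and an additional infinite family of non-abelian currents. As he explains, it is not a free field realization, and he leaves other levels aside. On $\n$ alone he obtained a map which preserves the $0$th products, and he observed in examples that the divergent first products vanish after $\zeta$-function regularization. Franzini \cite{Fra} proved this vanishing for all pairs of loop generators. He cautions that it does not yield a homomorphism of vertex algebras, because the regularization does not respect associativity. To our knowledge these are the strongest results to date.

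\subsection{}
From now on $\g$ is any indecomposable symmetrizable Kac-Moody algebra of affine (twisted or untwisted) or indefinite type. Our results are as follows.
\begin{enumerate}[(i)]
\item There is a vertex algebra $\Mr$ lying between $\Mh(\n)$ and its completion. It is generated by the free fields and by normal-ordered expressions in them, summed over the positive roots by a fixed rule. In affine type this rule is $\zeta$-function regularization (Theorem \ref{vathm}).
\item For every $k\in\CC$ there is a unique homomorphism of Feigin-Frenkel form
\[ \vartheta:\VV_0^{\g,k}\longrightarrow\Mr\ox\pi_0^k. \]
It is injective and is given by a closed formula (Theorem \ref{mainthm}, the main result).
\item For transcendental $k$ its image is the joint kernel of the screening operators (Theorem \ref{scrthm}).
\end{enumerate}
No second copy of the big cell and no extra currents are needed. Taking tensor products, and using \eqref{FF} for factors of finite type, one gets an embedding for every symmetrizable Kac-Moody algebra.

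\subsection{}
Here is why the regularization can be made consistent. Each $\rho(x)$ is the sum of a linear vector field, coming from the compression of $\ad x$ to $\n$, and a remainder which causes no divergences. So the divergent sums are traces of operators of Toeplitz type. A regularized trace of such operators need not be cyclic, since a commutator can be a finite matrix with nonzero trace. However, the defect changes sign when both operators are transposed and their order is reversed (Lemma \ref{tracelem}). On the states generated from the vacuum, each closed loop of contractions occurs together with its reverse, and the defects cancel. Once $\Mr$ is known to be a vertex algebra, the homomorphism follows by a short argument which needs no cohomology.

\subsection{}
Let us comment on the scope and the sources of these results.

We do not claim that the whole completion is a vertex algebra. We also do not determine the kernel of the screening operators at algebraic levels. The level is not shifted in (ii) because our rule makes traces over all of $\g$ vanish. In affine type no shift is possible, as one sees by pairing the central element with the derivation, following \cite{You}. In indefinite type we do not exclude other normalizations.

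The decomposition into a linear part and a part with a gap is Young's idea. Lemmas \ref{gaplem} and \ref{finlem} are quantitative versions of his arguments. The obstruction coming from traces of commutators is noted in a footnote in the arXiv source of \cite{You}. Its cancellation here resembles the familiar absence of anomalies for real representations. The calculation with Gaussian states is modelled on the action of a loop group on its Grassmannian \cite{PS}. In finite type, a closed formula for the correction terms is due to de Boer and Feh\'er \cite{dBF}.

\subsection{}
Section \ref{sec:cell} describes the vector fields, and Section \ref{sec:reg} the regularization. The theorems are stated in Section \ref{sec:main} and proved in Sections \ref{sec:pfva}--\ref{sec:pfscr}. Appendix \ref{app} contains the fact about roots that is needed in indefinite type.

\section{Realization of $\g$ by vector fields}\label{sec:cell}

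\subsection{Kac-Moody data}
We follow \cite{Kac}. Let $e_i,f_i$ and $h_i=[e_i,f_i]$, $i\in I$, be the Chevalley generators. Let $\kappa$ be the standard invariant form, $Q$ the root lattice, $\Delta_+$ the set of positive roots and $\hgt$ the height. We put $\g_0=\h$, and write $\pr_+,\pr_0,\pr_-$ for the projections onto $\n,\h,\n_-$. The derived algebra $\g'$ is perfect and is the orthogonal complement of the centre $\z$. Every ideal of $\g$ contains $\g'$ or lies in $\z$ \cite[\S1.7]{Kac}.

In Sections \ref{sec:cell}--\ref{sec:pfva}, infinite sums and completions are formed over $\QQ$, using the usual rational form of $\g$. Scalars are extended to $\CC$ afterwards. This convention matters only for Theorem \ref{scrthm}.

\subsection{The big cell}\label{sec:coords}
Choose a basis $\{J_a\}$ of $\n$ consisting of root vectors and containing the $e_i$. Let $\alpha_a$ be the weight of $J_a$ and put $|a|=\hgt\alpha_a$. Order the basis so that, for some constant $C_0$, $a\prec b$ implies $|a|\le|b|+C_0$. The order used in \cite{You} has this property.

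Let $\Oc$ be the polynomial algebra in variables $X^a$ of weight $-\alpha_a$, let $\Omega=\bigoplus_a\Oc\,dX^a$, and write $X^i$ for the variable belonging to $e_i$. A \emph{vector field} is a finite sum of homogeneous series $v=\sum_av^aD_a$, where $v^a\in\Oc$ and $D_a=\del/\del X^a$. Put
\[ g=\overrightarrow{\prod_a}\exp(X^aJ_a),\qquad \theta=dg\,g^{-1},\qquad g^{-1}dg=\sum_a\sigma^aJ_a . \]
Both forms are unitriangular with respect to height. We may therefore define vector fields $\rho(x)$ and $L(y)$, for $x\in\g$ and $y\in\n$, by
\[ \theta(\rho(x))=\pr_+\Ad_gx,\qquad \theta(L(y))=y . \]
These are the usual right and left actions. The following facts are standard. The first two follow from the identity $\theta([v,w])=v\,\theta(w)-w\,\theta(v)-[\theta(v),\theta(w)]$.
\begin{enumerate}[(a)]
\item The map $\rho'(x)=\rho(x)+\pr_0\Ad_gx$ is a weight-preserving homomorphism from $\g$ to the semi-direct product of the vector fields with the abelian Lie algebra $\Oc\ox\h$. For $h\in\h$ one has $\rho'(h)=h-\sum_a\alpha_a(h)X^aD_a$.
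\item $L$ is an anti-homomorphism, and $[\rho(\n),L(\n)]=0$. Every vector field is uniquely of the form $\sum_af^aL(J_a)$ with $f^a\in\Oc$.
\item The $\sigma^a$ form an $\Oc$-basis of $\Omega$, and $\sigma^a(\rho(J_b))=\delta^a_b$.
\item A subspace of $\Oc$ which is stable under $\rho(\n)$, or under $L(\n)$, and whose elements vanish at $X=0$, is zero. In particular the invariant functions are the constants.
\end{enumerate}
For (d), note that $\rho(J_a)$ and $L(J_a)$ equal $D_a$ at $X=0$, so one of them lowers the order of vanishing of any nonzero element.

\subsection{Linear fields and gaps}
A homogeneous vector field $v$ is \emph{linear, with matrix} $V$, if $v^a=\sum_bV^a_bX^b$. It is \emph{gapped} if there is a constant $C$ such that $v^a$ involves only variables $X^b$ with
\begin{equation}\label{gap}
|b|\le\tfrac12|a|+C .
\end{equation}
This is a strong form of the widening gap condition of \cite{You}. Finite sums are gapped. Let $\Dw$ be the span of the gapped fields.

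The bracket of a gapped field with a gapped or linear field is gapped, with a constant depending only on the two given constants and weights. The bracket of linear fields with matrices $V_1,V_2$ is linear with matrix $V_2V_1-V_1V_2$.

For $x\in\g$ let $T_x=\pr_+\ad x|_\n$, and let $\ell(x)$ be the linear field with matrix $-T_x$. The matrix $[T_x,T_y]-T_{[x,y]}$ is \emph{finite}, meaning that it has finitely many nonzero entries. Hence
\[ \Dc:=\ell(\g)+\Dw \]
is a Lie algebra. By the next lemma it contains $\rho(\g)$ and $L(\n)$.

\begin{lem}\label{gaplem}
For $x\in\g$ and $y\in\n$, the fields $\rho(x)-\ell(x)$ and $L(y)$ belong to $\Dw$.
\end{lem}
\begin{proof}
Let $x\in\g_\mu$ and $e=|\hgt\mu|$. Take $n$ large and put $m=\lceil n/2\rceil+e$. Write $g=g'g''$, where $g'$ is the shortest initial segment containing all factors of height at most $m$. Its factors have height at most $m+C_0$. Let $Y=\sum X^aJ_a$, summed over the factors of $g''$.

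Modulo heights greater than $n$ we have $dg''g''^{-1}=dY$ and $\Ad_{g''}x=x+[Y,x]$, and $[Y,x]$ has positive height. Put $\theta'=dg'g'^{-1}$. To the same accuracy, the definition of $\rho(x)$ becomes
\[ \rho(x)Y-[Y,x]=\Ad_{g'}^{-1}\bigl(\pr_+\Ad_{g'}x-\theta'(\rho(x))\bigr). \]
By homogeneity $\rho(x)^b$ involves only heights at most $|b|+e$. So the right side involves only variables of height at most $m+C_0+e$. For $|a|=n$, the $J_a$-component of the left side is $\rho(x)^a-\ell(x)^a$. This proves \eqref{gap}. For $L(y)$, argue in the same way with $L(y)Y=\Ad_{g'}^{-1}(y-\theta'(L(y)))$.
\end{proof}

\section{Regularized sums and traces}\label{sec:reg}

\subsection{The summation rule}
Let $U^+=\g\,U(\g)$ act on $\g$ by the adjoint action. The antipode $u\mapsto u^t$ of $U^+$ acts as transposition with respect to $\kappa$. For $\alpha\in Q$ let $\chi_u(\alpha)$ be the trace of the diagonal block of $u$ on $\g_\alpha$. Then $\chi_{u^t}(\alpha)=\chi_u(-\alpha)$.

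\begin{prop}\label{chiprop}
If $u\in U^+$ and $\chi_u$ has finite support, then $\chi_u=0$.
\end{prop}
\begin{proof}
For indefinite type see Appendix \ref{app}. In affine type, $u$ acts as zero on $\z$ and on $\g/\g'$, so its traces can be computed on the (possibly twisted) loop algebra $\g'/\z$. For some $r\geq1$, multiplication by $t^r$ is an invertible operator of weight $r\delta$ on this loop algebra. It commutes with $\g'$ and is an eigenvector for the derivation. Hence $\chi_u(\alpha+nr\delta)$ is a polynomial in $n\in\ZZ$ for each $\alpha$, and the claim follows.
\end{proof}

Suppose $u=u^t$. Then $\chi_u$ is even, so if it has finite support on $\Delta_+$ it vanishes identically. Therefore there is a linear functional $\rsum$ on the space of all functions $Q\to\QQ$ which is the ordinary sum on functions of finite support and satisfies
\begin{equation}\label{rule}
\rsum_{\alpha\in\Delta_+}\chi_u(\alpha)=-\tfrac12\chi_u(0)\qquad\text{for all }u=u^t\in U^+ .
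\end{equation}
Here functions on $\Delta_+$ are extended by zero. We fix such a functional. Our constructions will depend only on the values just prescribed.

\begin{rem}
In affine type \eqref{rule} is $\zeta$-function regularization. Let $\deg:Q\to\ZZ$ be the homogeneous or the principal degree, and put $F(z)=\sum_{\alpha\in\Delta_+}\chi_u(\alpha)z^{\deg\alpha}$. For a polynomial $p$, the series $\sum_{n\ge0}p(n)z^n$ and $\sum_{n<0}p(n)z^n$ sum to opposite rational functions. So $F$ is rational, and $F(z)+\chi_u(0)+F(z^{-1})=0$ when $u=u^t$. The constant term in $y$ of $F(\mathrm e^y)$ is thus $-\frac12\chi_u(0)$.
\end{rem}

\subsection{Toeplitz operators}
For $u\in U^+$ put $T_u=\pr_+u|_\n$. An operator $A$ on $\n$ is \emph{Toeplitz with symbol} $u$ if $A-T_u$ is a finite matrix. The operators $\pr_iu\pr_j$ are finite matrices unless $i=j=\pm$. It follows that Toeplitz operators form an algebra in which symbols multiply. Define
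\[ \tau(A)=\rsum_{\alpha\in\Delta_+}\ \sum_{\alpha_a=\alpha}A^a_a,\qquad t(A,B)=\tfrac12\tau(AB+BA). \]

\begin{lem}\label{tracelem}
If $A,B,A',B'$ have symbols $u,v,u^t,v^t$ respectively, then
\[ \tau\bigl([A,B]+[B',A']\bigr)=0 . \]
\end{lem}
\begin{proof}
A commutator with a finite matrix is a finite matrix of trace zero. So we may take the four operators to be $T_u,T_v,T_{u^t},T_{v^t}$. We have $T_uT_v=T_{uv}-\pr_+u(\pr_0+\pr_-)v\pr_+$, and similarly for $T_{v^t}T_{u^t}$. Apply \eqref{rule} to $uv+v^tu^t$, and transpose the finite matrix which occurs in $T_{v^t}T_{u^t}$. This gives
\begin{equation}\label{Phi}
\tau(T_uT_v+T_{v^t}T_{u^t})=-\sum_{(i,j)\neq(+,+),(-,-)}\Tr(\pr_i\,u\,\pr_j\,v\,\pr_i).
\end{equation}
The right side consists of traces of finite matrices and is symmetric in $u$ and $v$.
\end{proof}
In particular, \eqref{Phi} gives $t(T_h,T_{h'})=0$ for $h,h'\in\h$.

\section{Vertex algebras and main results}\label{sec:main}

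\subsection{The Fock module and its completion}
The vacuum Fock module of the $\bet\gam$-system on $\n$ is the polynomial algebra
\[ \Mh=\Mh(\n)=\CC\bigl[\gam^a[-p],\ \bet_a[-p-1]\bigr]_{p\ge0}. \]
The remaining modes act by $\bet_a[p]=\del/\del\gam^a[-p]$ and $\gam^a[p+1]=-\del/\del\bet_a[-p-1]$. It is a vertex algebra with fields $\bet_a(z)=\sum\bet_a[N]z^{-N-1}$ and $\gam^a(z)=\sum\gam^a[N]z^{-N}$ and translation operator $T$. It is graded by depth and weight: $\gam^a[-N]$ and $\bet_a[-N]$ have depth $N$ and weights $-\alpha_a$ and $\alpha_a$. We identify $X^a$, $dX^a$, $D_a$ with $\gam^a[0]$, $\gam^a[-1]$, $\bet_a[-1]$.

Let $\Mt$ be the space of finite sums of series which are homogeneous in depth and weight. It is a commutative algebra containing every vector field. Homogeneous series in the $\gam$'s alone are polynomials, and we write $R$ for the algebra they span.

At fixed depth, a mode of a state of $\Mh$ acts as a polynomial differential operator in finitely many variables. So $\Mt$ is a module over the vertex algebra $\Mh$, and these modes commute with applying $\rsum$ to each coefficient of a series.

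\subsection{The vertex algebra $\Mr$}
For a vector field $v$ of weight $\mu$, put $v_\alpha=\sum_{\alpha_a=\alpha}v^aD_a\in\Mh$. Define operators on $\Mt$, coefficient by coefficient, by
\begin{equation}\label{modes}
v_{(N)}S=\tfrac12\rsum_{\alpha\in Q}\,(v_\alpha+v_{\alpha+\mu})_{(N)}S ,
\end{equation}
and extend linearly in $v$. These are the modes of the regularized sum $\sum_a{:}v^a(\gam(z))\bet_a(z){:}$. For a linear field, \eqref{modes} is the average of summing by the weight of $\bet$ and summing by the weight of $\gam$. This averaging is essential below. (The regulator of \cite{You,Fra} instead weights both indices at once.)

Let $\Mr$ be the smallest subspace of $\Mt$ which contains $\vac=1$ and is stable under all $\gam^a[N]$ and all $v_{(N)}$ with $v\in\Dc$.

\begin{thm}\label{vathm}
The space $\Mr$ has a unique vertex algebra structure which extends that of $\Mh$ and in which $\gam^a[0]\vac$ has the field $\gam^a(z)$ and each $v\in\Dc$ has the modes \eqref{modes}. Neither the space nor the structure depends on the choice of $\rsum$. For $v,w\in\Dc$,
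\begin{equation}\label{ope}
\begin{aligned}
v_{(0)}w&=[v,w]-\sum_{a,b}(D_aw^b)\,d(D_bv^a),\\
v_{(1)}w&=-\tfrac12\rsum_\alpha\sum_{\alpha_a=\alpha}\sum_b\bigl(D_bv^a\,D_aw^b+D_bw^a\,D_av^b\bigr).
\end{aligned}
\end{equation}
\end{thm}
The proof is in Section \ref{sec:pfva}. By \eqref{gap}, the sums in \eqref{ope} are finite if $v$ or $w$ is gapped. For linear fields with matrices $V_1,V_2$, the sum in the first line vanishes and the second line is $-t(V_1,V_2)$.

\subsection{Main result}
For $k\in\CC$ and $\lambda\in\h^*$, let $\pi^k_\lambda$ be the Fock module with highest vector $|\lambda\rangle$ over the Heisenberg algebra
\[ \bigl[b(h)[M],b(h')[N]\bigr]=kM\delta_{M+N,0}\,\kappa(h,h'), \]
with $b(h)[0]$ acting by $\lambda(h)$. Put $\Wk_\lambda=\Mr\ox\pi^k_\lambda$. Then $\Wk_0$ is a vertex algebra and each $\Wk_\lambda$ is a module over it. We identify $f\ox h\in\Oc\ox\h$ with $f(\gam[0])\,b(h)[-1]\vac$.

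The vertex algebra $\VV_0^{\g,k}$ is universal among those generated by states $x\in\g$ of depth one with $x_{(0)}y=[x,y]$ and $x_{(1)}y=k\kappa(x,y)\vac$.

\begin{thm}\label{mainthm}
For every $k\in\CC$ there is a unique weight-preserving linear map $\phi:\g\to\Omega$ such that $x\mapsto\rho'(x)+\phi(x)$ extends to a homomorphism of vertex algebras
\[ \vartheta:\VV_0^{\g,k}\to\Mr\ox\pi_0^k . \]
This homomorphism is injective, and
\begin{equation}\label{phi}
\phi(x)=\sum_a\bigl(k\kappa(J_a,x)-\rho(J_a)_{(1)}\rho(x)\bigr)\sigma^a .
\end{equation}
\end{thm}
The proof is in Section \ref{sec:pfmain}. The sum \eqref{phi} is finite for reasons of weight. With $c_i=-\rho(e_i)_{(1)}\rho(f_i)\in\QQ$, the generators are sent to
\begin{align*}
e_i&\mapsto\rho(e_i),\qquad\qquad h\mapsto\rho(h)+b(h)[-1]\vac,\\
f_i&\mapsto\rho(f_i)+\gam^i[0]\,b(h_i)[-1]\vac+\bigl(c_i+k\kappa(e_i,f_i)\bigr)\gam^i[-1]\vac .
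\end{align*}

\begin{cor}
Each $\Wk_\lambda$ is a smooth module of level $k$ over the affinization of $\g$. At level zero, setting $b=0$ gives a homomorphism $\VV_0^{\g,0}\to\Mr$.\qed
\end{cor}

\begin{rem}
The $0$th products need no regularization, and they determine $\phi$. Indeed the $0$th product of $\vartheta(f_i)$ with $\vartheta(h)$ fixes the coefficient of $dX^i$, and the $f_i$ generate $\n_-$. So in untwisted affine type the homomorphism $\VV_0^{\g,0}\to\Mr$ extends the map of \cite{You} which preserves $0$th products.

As a check, take $\g=\widehat{\mathfrak{sl}}_2$ with the coordinates of \cite[Figure 1]{You}. By \eqref{Phi}, $\ell(e_i)_{(1)}\ell(f_i)=2$. The linear parts of $\rho(e_1),\rho(f_1),\rho(f_0)$ are $\ell(e_1),\ell(f_1),\ell(f_0)$. That of $\rho(e_0)$ is $\ell(e_0)-X^{E,0}D_{H,1}$, and $\ell(f_0)$ contains the term $2X^{H,1}D_{E,0}$. Hence $c_1=-2$ and $c_0=-4$, as found there.
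\end{rem}

\subsection{Screening operators}
Let $k\neq0$. Then $\pi^k_\lambda$ has its usual translation operator, and $\Wk_0\oplus\Wk_\lambda$ is a vertex algebra in which $\Wk_\lambda$ is an ideal of square zero. The screening operator $S_i:\Wk_0\to\Wk_{-\alpha_i}$ is the zero mode of $s_i=L(e_i)\ox|{-\alpha_i}\rangle$, as in \cite[Ch.~7]{Fre}. Explicitly,
\begin{equation}\label{scr}
S_iA=\sum_{j\ge0}\frac{(-1)^{j+1}}{j!}\,T^j\bigl(A_{(j)}s_i\bigr).
\end{equation}
Being a zero mode, $S_i$ commutes with the modes of every state in its kernel.

\begin{thm}\label{scrthm}
For $k\ne0$ the image of $\vartheta$ lies in $\bigcap_{i\in I}\ker S_i$. If $k$ is transcendental, then
\[ \vartheta(\VV_0^{\g,k})=\bigcap_{i\in I}\ker S_i . \]
\end{thm}
The proof is in Section \ref{sec:pfscr}.

\section{Proof of Theorem \ref{vathm}}\label{sec:pfva}

We shall find a subspace $\Fs\subset\Mt$ which is stable under the modes and on which they obey the expected commutation relations.

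\subsection{A finiteness lemma}
Consider homogeneous series $\xi=\sum_a\xi^a\bet_a[-p-1]$ with $\xi^a\in R$. We call $\xi$ \emph{linear} if each $\xi^a$ is linear in the $\gam$'s. We call it \emph{gapped} if $\xi^a$ involves only variables $\gam^b[-q]$ obeying \eqref{gap}.

\begin{lem}\label{finlem}
Let $f\in R$. Consider
\[ (v_1)_{(N_1)}\cdots(v_s)_{(N_s)}\,f\,\xi_1\cdots\xi_r , \]
where each factor $v_j$ or $\xi_j$ is either linear with weight of height at most $C$ in absolute value, or gapped with constant $C$. Expand each factor as a sum over its index $a$, and fix a monomial. There is a bound, depending only on the monomial, $f$, $r+s$ and $C$, such that terms in which some gapped factor has index of height above this bound do not contribute to the monomial.
\end{lem}
\begin{proof}
Expand a term by Wick's formula. Each factor contains exactly one $\bet$. It survives into the monomial, or is contracted with $f$, or is contracted with a $\gam$ in another factor. In the last case draw an arrow $a\to a'$ between the indices of the two factors. Then $|a|\le|a'|+C$, and $|a|\le\frac12|a'|+C$ if the target is gapped.

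Follow the arrows from a gapped factor. If the path stops, its last index is bounded in terms of $f$ and the monomial, and hence so is the first. Otherwise the path runs into a cycle, and this cycle contains a gapped factor. Indeed, either it contains the starting point, or the factor at which the path enters it receives two arrows and so is not linear. Going once around the cycle from such a factor $a'$ gives $|a'|\le\frac12|a'|+(r+s)C$. So $|a'|$ is bounded, and again so is the first index.
\end{proof}

Thus, in computing a given coefficient, gapped factors may be replaced by finite truncations. In particular, for gapped $v$ the sum \eqref{modes} needs no regularization on states of this form.

\subsection{Gaussian states}
Consider arrays $P=(P^{pq})_{p,q\ge0}$ of Toeplitz operators, with finitely many nonzero entries in each row and column. Say that $P'$ is a \emph{transpose} of $P$ if the symbols can be chosen so that the symbol of $P'^{qp}$ is the transpose of that of $P^{pq}$. Call $B$ \emph{skew} if it has finitely many nonzero entries and $-B$ is a transpose of $B$.

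Extend $\tau$ and $t$ to arrays by summing over the diagonal. Suppose that $P',P_1'$ are transposes of $P,P_1$, and that $P_1,P_1'$ have finitely many nonzero entries. Applying Lemma \ref{tracelem} entry by entry gives
\begin{equation}\label{arr}
\tau\bigl([P,P_1]+[P_1',P']\bigr)=0 .
\end{equation}

For skew $B$ put
\[ \qq(B)=\sum_{p,q\ge0}\sum_{a,b}\bet_a[-p-1]\,(B^{pq})^a_b\,\gam^b[-q]. \]
Products of such bilinears are the coefficients of $\mathrm e^{\qq(B)}$, where $B=\sum_j\epsilon_jB_j$ and $\epsilon_j^2=0$. We allow such coefficients in $B$ from now on.

Let $v$ be a linear field whose matrix $V$ is Toeplitz with symbol in $\g$. To the mode $v_{(N)}$ attach the block array
\[ \sfm=\begin{pmatrix}\sfb&\sfa\\ \sfd&\sfc\end{pmatrix},\qquad
\begin{aligned}
\sfb^{pq}&=\delta_{q-p,N}V,&\sfa^{pq}&=\delta_{p+q+1,-N}V,\\
\sfd^{pq}&=\delta_{p+q+1,N}V,&\sfc^{pq}&=\delta_{p-q,N}V .
\end{aligned} \]
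The blocks $\sfa,\sfb,\sfc,\sfd$ are the coefficients in $v_{(N)}$ of $\bet[-p-1]\gam[-q]$, $\bet[-p-1]\gam[q+1]$, $\bet[p]\gam[-q]$ and $\bet[p]\gam[q+1]$ respectively. Since $x^t=-x$ for $x\in\g$, the arrays $\sfa,\sfd$ are skew and $-\sfb$ is a transpose of $\sfc$. Differentiating, we find
\begin{equation}\label{ricc}
v_{(N)}\mathrm e^{\qq(B)}=\bigl(\qq(\dot B)-t(\sfd,B)\bigr)\mathrm e^{\qq(B)},\qquad
\dot B=\sfa-\sfb B+B\sfc-B\sfd B .
\end{equation}
Only the scalar term involves a divergent sum. If $v$ has weight $\mu$, the contributions of $v_\alpha$ and $v_{\alpha+\mu}$ to it are minus the traces of $\sfd B$ and of $B\sfd$ on the root space $\g_\alpha$. This is why \eqref{modes} produces $t(\sfd,B)$.

The array $\dot B$ is again skew. Moreover the sum of the diagonal entries of $\sfd B+B\sfd$ has a symmetric symbol, so $t(\sfd,B)$ is determined by \eqref{rule}.

\begin{lem}\label{gausslem}
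For two such linear fields $v_1,v_2$, on products of bilinears $\qq(B)$ with $B$ skew,
\[ [(v_1)_{(M)},(v_2)_{(N)}]=[v_1,v_2]_{(M+N)}-M\delta_{M+N,0}\,t(V_1,V_2). \]
\end{lem}
\begin{proof}
Use subscripts $1$, $2$, $12$ for the three modes. Then $\sfm_{12}=\sfm_2\sfm_1-\sfm_1\sfm_2$, and in particular
\[ \sfd_{12}=\sfd_2\sfb_1+\sfc_2\sfd_1-\sfd_1\sfb_2-\sfc_1\sfd_2 . \]
We have
\[ \dot B=\begin{pmatrix}1&B\end{pmatrix}\sfm\begin{pmatrix}-B\\1\end{pmatrix},\qquad
\begin{pmatrix}-B\\1\end{pmatrix}\begin{pmatrix}0&1\end{pmatrix}+\begin{pmatrix}1\\0\end{pmatrix}\begin{pmatrix}1&B\end{pmatrix}=1 . \]
Hence the derivative of $\dot B_1$ in the direction $\dot B_2$, minus that of $\dot B_2$ in the direction $\dot B_1$, is $\dot B_{12}$. Now apply \eqref{ricc} twice, writing $\qq(\dot B)\mathrm e^{\qq(B)}$ as the derivative of $\mathrm e^{\qq(B)}$ in the direction $\dot B$. We find that $[(v_1)_{(M)},(v_2)_{(N)}]-[v_1,v_2]_{(M+N)}$ multiplies $\mathrm e^{\qq(B)}$ by the scalar
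\begin{align*}
&t(\sfd_{12},B)-t(\sfd_1,\dot B_2)+t(\sfd_2,\dot B_1)\\
&\quad=t(\sfd_2,\sfa_1)-t(\sfd_1,\sfa_2)+\tfrac12\tau\bigl([\sfd_1B,\sfd_2B]+[B\sfd_2,B\sfd_1]\bigr)\\
&\qquad+\tfrac12\tau\bigl([\sfc_2,\sfd_1B]+[\sfb_2,B\sfd_1]\bigr)-\tfrac12\tau\bigl([\sfc_1,\sfd_2B]+[\sfb_1,B\sfd_2]\bigr).
\end{align*}
The three $\tau$-terms vanish by \eqref{arr}, because $B\sfd_j$ is a transpose of $\sfd_jB$ and $-\sfb_j$ is a transpose of $\sfc_j$. The remaining two terms give $-M\delta_{M+N,0}\,t(V_1,V_2)$.
\end{proof}

\subsection{The stable subspace}
Let $\Gs$ be the subalgebra of the commutative algebra $\Mt$ generated by $R$ and the gapped series. Let $\Fs$ be the subalgebra generated by $\Gs$ and the $\qq(B)$ with $B$ skew. Both contain $\Mh$ and are stable under the modes of $\bet_a$ and $\gam^a$.

\begin{lem}\label{stablem}
The modes of $\Dc$ preserve $\Fs$, and their action on $\Fs$ does not depend on the choice of $\rsum$. The modes of $\Dw$ preserve $\Gs$.
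\end{lem}
\begin{proof}
Let $v$ be gapped or of the form $\ell(x)$. Apply $v_{(N)}$ to a product $f\xi_1\cdots\xi_r$ of generators and expand by the Leibniz rule. Each term is the product of the untouched factors with a piece made from $v$ and the differentiated factors.

If $v=\ell(x)$ and only bilinears are differentiated, the piece is described by \eqref{ricc}. In all other cases it involves $f$ or a gapped factor. No regularization is then needed, by Lemma \ref{finlem} and the fact that $f$ contains finitely many variables.

At most one $\bet$ survives in such a piece. If none does, the piece lies in $R$. Otherwise the coefficient of the surviving $\bet_a$ is a sum of expressions of the form
\[ \eta^a=\sum(\del_{b_1}\cdots\del_{b_s}v^a)\,\xi_{j_1}^{b_1}\cdots\xi_{j_s}^{b_s}
\qquad\text{or}\qquad \sum_c(\del_c\xi_j^a)\,\eta^c . \]
Here we suppress mode numbers, which take finitely many values. The first derivatives of a linear factor are constants, and at least one factor is gapped. So these expressions obey \eqref{gap} for some constant.
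\end{proof}

\subsection{Commutation relations}
Write $\{v,w\}_0$ and $\{v,w\}_1$ for the right sides of \eqref{ope}. We claim that on $\Fs$, for $v,w\in\Dc$,
\begin{equation}\label{comm}
\begin{aligned}
{}[v_{(M)},\gam^a[N]]&=(v^a)_{(M+N-1)},\\
[v_{(M)},w_{(N)}]&=(\{v,w\}_0)_{(M+N)}+M(\{v,w\}_1)_{(M+N-1)} .
\end{aligned}
\end{equation}
For finite sums $v,w$ this is Wick's formula. The first line holds in general, since $\gam^a[N]$ commutes with $\rsum$. The second is linear in $v$ and $w$, and both sides change sign when $(v,M)$ and $(w,N)$ are exchanged. So it is enough to treat three cases, with $v$ gapped or linear.

\emph{Case 1: $w$ is a finite sum.} The mode $w_{(N)}$ commutes with $\rsum$, so we may apply Wick's formula to each pair $v_\alpha,w$ and then sum. For all but finitely many $\alpha$ the double contractions vanish and $[v_\alpha,w]=-\sum_{\alpha_a=\alpha}w(v^a)D_a$. These are the components of a gapped field. Their sum converges on $\Fs$ by Lemma \ref{finlem}, and \eqref{comm} follows.

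\emph{Case 2: $w$ is gapped.} Fix a state in $\Fs$ and a monomial, and let $w'=\sum_{|a|>n}w^aD_a$. By Case 1 it suffices to show that, for large $n$, $w'$ contributes nothing to either side of \eqref{comm}. For the left side this is Lemma \ref{finlem}. On the right side the double contractions of $v$ with $w'$ vanish for large $n$. The field $[v,w']$ is gapped with a constant independent of $n$, and its components vanish for $|a|<n-C$. So Lemma \ref{finlem} applies to it too.

\emph{Case 3: $v=\ell(x)$ and $w=\ell(y)$.} Let $Z$ be the difference of the two sides. The commutator of a mode of a linear field with a mode of $\bet_a$ or $\gam^a$ is a finite combination of such modes, given by the matrix of the field. By the Jacobi identity, $Z$ therefore commutes with multiplication by every polynomial. It kills products of bilinears $\qq(B)$, by Lemma \ref{gausslem}. Finally, in computing any coefficient of $ZS$ with $S\in\Fs$, we may replace the gapped factors of $S$ by polynomials. Hence $Z\Fs=0$.

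\subsection{End of the proof}
By Lemma \ref{stablem}, $\Mr$ lies in $\Fs$ and does not depend on the choice of $\rsum$. The series $\gam^a(z)$ and $\sum v_{(N)}z^{-N-1}$ are fields on $\Mr$, because depth is bounded below. They are mutually local by \eqref{comm}. The derivation $T$ acts on $\Mt$ and commutes with $\rsum$, so $[T,v_{(N)}]=-Nv_{(N-1)}$. We have $v_{(-1)}\vac=v$ and $v_{(N)}\vac=0$ for $N\ge0$. By definition the modes generate $\Mr$ from the vacuum.

These are the hypotheses of the existence theorem \cite[Theorem 4.5]{KacVA}, which gives a unique vertex algebra structure with these fields. Applying \eqref{comm} to the vacuum gives \eqref{ope}.\qed

\section{Proof of Theorem \ref{mainthm}}\label{sec:pfmain}

\subsection{Existence and uniqueness}
The states of depth zero in $\Wk_0$ form $\Oc$. The subspace $\mathcal E=\Dc\oplus(\Oc\ox\h)\oplus\Omega$ of depth one is closed under the $0$th product. Modulo $\Omega$, this product is the bracket of $\Dc\ltimes(\Oc\ox\h)$. The first product on $\mathcal E$ is symmetric. For $v\in\Dc$ and $\omega\in\Omega$ we have $v_{(1)}\omega=\omega(v)$ and $v_{(1)}(\Oc\ox\h)=0$.

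The weights of $\Oc$ are non-positive and those of $\Omega$ are negative. So a weight-preserving $\phi$ vanishes on $\h\oplus\n$. For the same reason $\rho(y)_{(0)}\rho(y')=\rho([y,y'])$ and $\rho(y)_{(1)}\rho(y')=0$ for $y,y'\in\n$.

Put $\vartheta(x)=\rho'(x)+\phi(x)$. By fact (c) of Section \ref{sec:coords}, formula \eqref{phi} is equivalent to
\begin{equation}\label{char}
\rho(y)_{(1)}\vartheta(x)=k\kappa(y,x)\qquad(y\in\n,\ x\in\g).
\end{equation}
Any homomorphism must satisfy \eqref{char}, which proves uniqueness. We now define $\phi$ by \eqref{phi} and check the products. We shall use that an element of $\Omega$ is zero if it is killed by all $\rho(y)_{(1)}$ with $y\in\n$.

\emph{Step 1: $\rho(y)_{(0)}\vartheta(x)=\vartheta([y,x])$ for $y\in\n$.} The two sides agree modulo $\Omega$. For $y'\in\n$, the commutator formula and \eqref{char} give
\[ \rho(y')_{(1)}\rho(y)_{(0)}\vartheta(x)=\rho([y',y])_{(1)}\vartheta(x)=k\kappa(y',[y,x])=\rho(y')_{(1)}\vartheta([y,x]). \]

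\emph{Step 2: $\vartheta(x)_{(1)}\vartheta(x')=k\kappa(x,x')$.} The difference of the two sides is a symmetric weight-preserving map $\g\ox\g\to\Oc$. It is $\n$-equivariant by Step 1, since zero modes are derivations. By fact (d) it suffices to show that it vanishes at $X=0$, and there only the pairs $\g_\alpha\ox\g_{-\alpha}$ matter. For $\alpha\ne0$ the difference vanishes by \eqref{char} and symmetry. For $h,h'\in\h$ it equals $\rho(h)_{(1)}\rho(h')=-t(T_h,T_{h'})=0$.

\emph{Step 3: $\vartheta(x)_{(0)}\vartheta(x')=\vartheta([x,x'])$.} Again the two sides agree modulo $\Omega$. For $y\in\n$, Steps 1 and 2 give
\[ \rho(y)_{(1)}\vartheta(x)_{(0)}\vartheta(x')=\vartheta([y,x])_{(1)}\vartheta(x')=k\kappa(y,[x,x'])=\rho(y)_{(1)}\vartheta([x,x']). \]

By the universal property of $\VV_0^{\g,k}$, the map $\vartheta$ extends to a homomorphism.

\subsection{Injectivity}
Let $\Mw$ be the vertex subalgebra of $\Mr$ generated by $\Oc$ and $\Dw$, and put $\Ww_\lambda=\Mw\ox\pi^k_\lambda$. Then $\Mw\subset\Gs$ by Lemma \ref{stablem}, and $\vartheta(x)-\ell(x)\in\Ww_0$ by Lemma \ref{gaplem}. By \eqref{comm}, the modes $\vartheta(x)_{(N)}$ with $N\geq0$ preserve $\Ww_\lambda$.

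Choose a homogeneous basis $\mathcal B$ of a complement to $\z$ in $\g$. Let $\mathbf m$ run over the ordered monomials in the operators $\vartheta(x)_{(-j-1)}$, with $x\in\mathcal B$ and $j\ge0$.

\begin{prop}\label{pbw}
Every element of $\Wk_\lambda$ is uniquely a finite sum $\sum_{\mathbf m}\mathbf m\,F_{\mathbf m}$ with $F_{\mathbf m}\in\Ww_\lambda$.
\end{prop}
\begin{proof}
The modes of $\Oc$ and $\mathcal E$ span a Lie algebra which generates $\Wk_\lambda$ from $|\lambda\rangle$. It is spanned by the operators just listed together with operators preserving $\Ww_\lambda$. Reordering products gives the existence of the expression.

For uniqueness, filter by the number of $\bet$'s. The operator $\vartheta(x)_{(-j-1)}$ raises this number by at most one, and its leading part is multiplication by $T^j\rho(x)/j!$. The latter differs from $Y_{x,j}:=T^j\ell(x)/j!$ by an element of $\Gs$. So it is enough to show that the $Y_{x,j}$ are algebraically independent over $\Gs$.

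Suppose $P(Y)=0$, where $P$ is a nonzero polynomial over $\Gs$ of least degree. Fix $j$ and a monomial. Apply $\del^2/\del\bet_a[-j-1]\,\del\gam^b[0]$, where $|a|\to\infty$ and $|a|-|b|$ stays bounded.

For any fixed $S\in\Mt$, each monomial of $\del S/\del\gam^b[0]$ contains $\bet$'s of total height at least $|b|-C$, for reasons of weight. So the terms in which the two derivatives fall on different factors eventually make no contribution to our monomial. The second derivative of a gapped series eventually vanishes, by \eqref{gap}. That of $Y_{x,j'}$ is $-\delta_{jj'}(T_x)^a_b$.

Let $\lambda_x$ be the coefficient of our monomial in $(\del P/\del Y_{x,j})(Y)$, and put $x'=\sum_x\lambda_xx$. We have shown that $T_{x'}$ is a finite matrix. The elements of $\g$ which commute with all root spaces of sufficiently large height form an ideal. This ideal does not contain all the $e_i$, because they generate the infinite-dimensional algebra $\n$. So it lies in $\z$. Hence $x'\in\z$, and all $\lambda_x$ vanish.

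Thus every partial derivative of $P$ vanishes at $Y$. By minimality $P$ is a constant, and so it is zero, a contradiction.
\end{proof}

For $z\in\z$ we have $\vartheta(z)=b(z)[-1]\vac$. So $\vartheta$ sends a Poincar\'e-Birkhoff-Witt basis of $\VV_0^{\g,k}$ to the vectors $\mathbf mF$, where $F$ runs over a basis of the algebra $\pi(\z)\subset\Ww_0$ of polynomials in the $b(z)[-N]$, $N\geq 1$. These vectors are independent by Proposition \ref{pbw}.\qed

\section{Proof of Theorem \ref{scrthm}}\label{sec:pfscr}

Let $K=\bigcap_i\ker S_i$. It is a vertex subalgebra, graded by depth and weight. Since $L(e_i)$ is gapped, $S_i$ maps $\Ww_0$ to $\Ww_{-\alpha_i}$. We abbreviate $\vartheta(x)_{(N)}$ to $x[N]$.

\subsection{The image lies in the kernel}
For $x\in\h\oplus\n$ we have $x[0]s_i=x[1]s_i=0$. This follows from $[\rho(\n),L(\n)]=0$, from the fact that $s_i$ has total weight zero, and from the absence of functions and forms of positive weight. So $\vartheta(\h\oplus\n)\subset K$ by \eqref{scr}.

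Write $S_i\vartheta(f_j)=(v+\eta+\omega)\ox|{-\alpha_i}\rangle$, where $v\in\Dw$, $\eta\in\Oc\ox\h$ and $\omega\in\Omega$ have weight $\alpha_i-\alpha_j$. This vector is killed by each $e_l[0]$, since $e_l[0]\vartheta(f_j)\in\vartheta(\h)$. Hence $v$ commutes with $\rho(\n)$. By facts (b) and (d), $v\in L(\n)$, and so $v=0$ because $\alpha_i-\alpha_j$ is not a root.

For reasons of weight $\omega=0$, and $\eta=0$ unless $i=j$. If $i=j$ then $\eta\in\h$. In that case $h[1]\vartheta(f_i)=0$ gives $k\kappa(h,\eta)=0$ for all $h\in\h$, so $\eta=0$. Thus $\vartheta(f_j)\in K$, and $K$ contains the image of $\vartheta$.

\subsection{Singular vectors}
From now on $k$ is transcendental.

\begin{lem}\label{singlem}
If $F\in\Wk_0$ is homogeneous of positive depth and $x[N]F=0$ for all $x\in\g$ and $N\ge1$, then $F=0$.
\end{lem}
\begin{proof}
The operators are defined over the polynomial ring $\QQ[k]$. Expand $F$ in a basis of $\CC$ over $\QQ(k)$ and clear denominators. We may then assume that $F$ is a polynomial in $k$ whose coefficients are rational series.

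Give degree $1$ to $k$, $\bet$ and $b$, and degree $0$ to $\gam$. The part of $\vartheta(x)$ of degree $1$ is $\rho'(x)+k\kappa(x,g^{-1}dg)$, and the rest has degree $0$. The operator $x[N]$ does not raise the degree. Its degree-preserving part consists of the single contractions with the part of degree $1$. These are first-order differential operators, and they kill the component $F'$ of $F$ of top degree.

Now filter by the number of variables $\bet,\gam,b$ in a monomial. Our first-order operators lower this number by at most one. The parts which lower it have constant coefficients, and come from the terms of $\vartheta(x)$ that are linear in the free fields. These terms are $D_a$ for $x=J_a$, then $b(h)[-1]\vac$ for $x=h\in\h$, and $k\,dX^a$ for the vector $x\in\n_-$ dual to $J_a$.

As $N\geq1$ varies, we obtain nonzero multiples of the derivatives with respect to all variables of positive depth. So the lowest component of $F'$ depends only on the $\gam^a[0]$. It has positive depth, and is therefore zero.
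\end{proof}

\subsection{The kernel lies in the image}
In depth zero, $S_if=L(e_i)(f)\ox|{-\alpha_i}\rangle$. So $K$ has only the constants in depth zero.

Let $F\in K$ have depth one and weight $\mu$. Then $x\mapsto x[1]F\in\CC$ is a functional supported on $\g_{-\mu}$, so it equals $k\kappa(\cdot,y)$ for some $y\in\g_\mu$. By Lemma \ref{singlem}, $F=\vartheta(y)$. If in addition $F\in\Ww_0$, then $y\in\z$ by Proposition \ref{pbw}.

Next take any $F\in K$ and write $F=\sum\mathbf mF_{\mathbf m}$ as in Proposition \ref{pbw}. Then $\sum\mathbf m\,S_iF_{\mathbf m}=0$. By the same proposition applied to $\Wk_{-\alpha_i}$, each $F_{\mathbf m}$ lies in $K$. It remains to prove that $K\cap\Ww_0=\pi(\z)$.

Let $F\in K\cap\Ww_0$ have depth $d\ge1$. Let $\mathcal U$ be the enveloping algebra of $\g\ox s\CC[s]$, graded by degree in $s$ and acting by $x\ox s^N\mapsto x[N]$. It preserves $K\cap\Ww_0$. Consider the functional $u\mapsto uF\in\CC$ on $\mathcal U_d$.

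For $u\in\mathcal U_{d-1}$ we have just seen that $uF\in\vartheta(\z)$. So $x[1]uF=0$ for $x\in\g'$. Hence our functional vanishes on the degree $d$ part of the right ideal generated by $\g'\ox s$. Since $\g'$ is perfect, this right ideal contains $\g'\ox s^N$ for all $N\geq1$. It is therefore the kernel of the map
\[ \mathcal U\to U\bigl((\g/\g')\ox s\CC[s]\bigr). \]

The form $\kappa$ pairs $\g/\g'$ non-degenerately with $\z$, and $k\ne0$. So there is $F_0\in\pi(\z)$ of depth $d$ with $u(F-F_0)=0$ for all $u\in\mathcal U_d$. If $F-F_0$ were nonzero, repeated use of Lemma \ref{singlem} would give $u\in\mathcal U_d$ with $u(F-F_0)\ne0$. Thus $F=F_0$.\qed

\appendix
\section{Traces in indefinite type}\label{app}

Here we prove Proposition \ref{chiprop} for $\g$ of indefinite type. Let $E=\CC\ox Q$, with its form $(\cdot,\cdot)$ and radical $E_0$. The Weyl group $W$ fixes $E_0$ pointwise.

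We use the following facts from \cite[Ch.~5]{Kac}. There are infinitely many real roots, and the norms of roots are bounded above. There is a positive root $\nu$ with $(\nu,\alpha_i)<0$ for all $i$, and all its positive integer multiples are roots. It follows that $|(\nu,\alpha)|\geq c\,|\hgt\alpha|$ for all roots $\alpha$ and some $c>0$. In particular each coset of $E_0$ contains finitely many roots.

The next lemma is a form of the known Zariski density of Coxeter groups, cf.\ \cite{BH} and the appendix of \cite{DHR}. We include a proof.

\begin{lem}\label{dense}
If $(\alpha,\alpha)\neq0$, then $W\alpha$ is Zariski dense in the quadric $\{\xi\in E:(\xi,\xi)=(\alpha,\alpha)\}$.
\end{lem}
\begin{proof}
The vectors whose pairings with the real roots are bounded form a $W$-stable subspace which does not contain $\nu$. A $W$-stable subspace containing a real root is all of $E$, because the Dynkin diagram is connected. So, for a fixed simple root $\beta$, the numbers $(\beta,\gamma)$ are unbounded as $\gamma$ runs over the real roots.

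For large $n$, the real roots $\gamma$ with $|(\beta,\gamma)|\ge n$ span a nonzero subspace $E'$ independent of $n$. Suppose a simple root $\alpha_i$ is not orthogonal to $E'$. Then there are real roots $\gamma$ with $(\alpha_i,\gamma)\ne0$ and $|(\beta,\gamma)|$ arbitrarily large. For these, both $\gamma$ and $s_\gamma\alpha_i$ lie in $E'$, so $\alpha_i\in E'$. By connectedness, $E'=E$.

When $|(\beta,\gamma)|$ is large, $s_\beta s_\gamma$ has real eigenvalues $\lambda^{\pm1}$, with $\lambda>1$, on the plane spanned by $\beta,\gamma$, and it fixes the orthogonal complement. The Lie algebra of the Zariski closure of $W$ therefore contains
\[ \beta\wedge\gamma:\ \xi\mapsto(\beta,\xi)\gamma-(\gamma,\xi)\beta . \]
Varying $\gamma$ and $\beta$, we see that it contains all of $\bigwedge^2E$. The tangent space to the orbit at $\alpha$ thus contains $\alpha^\perp$. The quadric is irreducible, since the form has rank at least two, and the lemma follows.
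\end{proof}

Put $m(\alpha)=\dim\g_\alpha$ for $\alpha\in Q$.

\begin{lem}\label{norec}
Let $S\subset Q$ be finite and non-empty, and let $p_\mu$, $\mu\in S$, be nonzero polynomials on $E$. Then the function $\xi\mapsto\sum_{\mu\in S}p_\mu(\xi)\,m(\xi+\mu)$ on $Q$ has infinite support.
\end{lem}
\begin{proof}
Put $P(\xi)=\prod_\mu p_\mu(\xi-\mu)$. Choose $n\geq1$ such that $P$ does not vanish identically on the quadric through $n\nu$. Choose an injective additive map $\lambda:Q\to\mathbb R$, and let $\alpha$ be the root in $n\nu+E_0$ at which $\lambda$ is largest.

Fix a large number $N$. By Lemma \ref{dense}, infinitely many $\alpha'\in W\alpha$ satisfy $P(\alpha')\ne0$ and
\[ |(\alpha',\mu-\mu')|>N\quad\text{for all $\mu,\mu'\in S$ with $\mu-\mu'\notin E_0$}. \]
Indeed these pairings take values in a discrete set, so the last condition removes only finitely many hyperplanes.

For such an $\alpha'$, let $\mu_0\in S$ minimize $((\alpha',\mu),\lambda(\mu))$ lexicographically, and let $\mu\neq\mu_0$. If $\mu-\mu_0\notin E_0$, then the norm of $\alpha'+\mu-\mu_0$ exceeds that of every root, provided $N$ is large enough. If $\mu-\mu_0\in E_0$, then $\alpha'+\mu-\mu_0$ is $W$-conjugate to $\alpha+\mu-\mu_0$, which is nonzero and is not a root, by the choice of $\alpha$. In both cases $m(\alpha'+\mu-\mu_0)=0$.

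So at $\xi=\alpha'-\mu_0$ our function equals $p_{\mu_0}(\alpha'-\mu_0)\,m(\alpha')$, which is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chiprop} in indefinite type]
Let the group algebra $\CC[Q]$ act on functions on $Q$ by shifts. We claim that for each $u\in U(\g)$ of weight zero there is a nonzero $p\in\CC[Q]$ such that
\[ (p\chi_u)(\xi)=\sum_\mu p_\mu(\xi)\,m(\xi+\mu), \]
a finite sum with polynomial coefficients. This is the usual induction for radial parts. The elements $u$ with this property form a subspace, and it contains $U(\h)$. Any other Poincar\'e-Birkhoff-Witt monomial, suitably ordered, has the form $u=xu'$ with $x\in\g_\beta$ and $\beta\neq0$. Cyclicity of the trace gives
\[ \chi_u(\xi+\beta)-\chi_u(\xi)=-\chi_{[x,u']}(\xi), \]
and $[x,u']$ has lower degree than $u$. The claim follows by induction.

If $\chi_u$ has finite support then so does $p\chi_u$. By Lemma \ref{norec}, all the $p_\mu$ vanish, so $p\chi_u=0$. Since $\CC[Q]$ is a domain, $\chi_u=0$.
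\end{proof}

\end{document}
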